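\documentclass[letterpaper,12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\newcommand{\EE}{\mathbb{E}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\mmse}{\mathrm{mmse}}
\newcommand{\dist}{\mathsf{dist}}
\newcommand{\Reg}{\mathsf{SeqRegret}}
\newcommand{\KL}{\mathrm{KL}}
\newcommand{\ind}[1]{\mathbf{1}_{\{#1\}}}
\renewcommand{\hat}{\widehat}
\renewcommand{\tilde}{\widetilde}

\begin{document}

\title{Optimal sequential compound estimation for the Poisson and normal models via soft minimum-distance methods}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In sequential compound estimation, the means of independent observations form an arbitrary bounded sequence, each mean must be estimated as soon as its observation arrives, and the benchmark is the best fixed rule in hindsight. The best regret bounds known to us are $O(\sqrt n)$ for the Poisson model (Gilliland, 1968) and $O(n^{1/2+\epsilon})$ for the normal model (Susarla, 1974). We show that in both models the minimax regret in dimension $d$ has exact order $(\log n)^{d+2}/(\log\log n)^{d+1}$, the same as for i.i.d.\ means. It is attained by a soft minimum-distance fit of the prior, in which the distance is the Bayes regret itself. The method of fitting matters: the nonparametric maximum likelihood estimator, although optimal for i.i.d.\ Poisson means, has regret $\Omega(\sqrt n)$ on a sequence with a single change point.
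\end{abstract}

\noindent\textbf{Keywords:} Compound decision theory; Empirical Bayes; Individual sequences; Minimum-distance estimation; NPMLE.

\section{Introduction}

Consider the problem of estimating a stream of means. At each time $t=1,\dots,n$ we observe $Y_t$, which is Poisson with mean $\theta_t$, or normal with mean $\theta_t$ and unit variance. We must then report an estimate $\tilde\theta_t$ based on $Y^t=(Y_1,\dots,Y_t)$. The means form an arbitrary bounded sequence and are never revealed. Following Robbins \cite{Rob51}, we compare the total squared error with that of the best rule $g(Y_t)$ that could be chosen with knowledge of the whole sequence, and call the difference the \emph{regret}. The best rule is the Bayes estimator $\hat\theta_{G_n}$ for the empirical distribution $G_n$ of the means. For a prior $G$ with mixture density $f_G$, the Bayes estimator is
\begin{equation}\label{eq:bayes}
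\hat\theta_G(y)=(y+1)\frac{f_G(y+1)}{f_G(y)}\quad\text{(Poisson)},\qquad
\hat\theta_G(y)=y+\frac{f_G'(y)}{f_G(y)}\quad\text{(normal)}.
\end{equation}
This is the \emph{sequential compound estimation} problem. It goes back to Hannan \cite{Han57} and Samuel \cite{Sam63,Sam65}, and is one of the origins of online learning.

Two relaxations of the problem are known to have polylogarithmic regret.
\begin{itemize}
\item \emph{Batch data.} If all $n$ observations may be used for every estimate, the nonparametric maximum likelihood estimator (NPMLE) of the prior gives polylogarithmic regret for arbitrary bounded normal means \cite{JZ09}.
\item \emph{Random means.} If the means are i.i.d.\ from an unknown prior, the optimal regret at time $t$ is of order $\frac1t(\frac{\log t}{\log\log t})^2$ in both models \cite{PW21,CW26}. For the Poisson model, Jana, Polyanskiy and Wu \cite{JPW22} attain it by inserting a support-constrained minimum-distance estimator of the prior, such as the NPMLE, into \eqref{eq:bayes}.
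\end{itemize}

For the original problem the guarantees are exponentially worse. Gilliland \cite{Gil68} obtained regret $O(\sqrt n)$ for discrete exponential families including the Poisson, and Susarla \cite{Sus74} obtained $O(n^{1/2+\epsilon})$ for the normal family. We know of no later improvement of the exponent $1/2$. The obstacle is easy to describe. The classical procedures estimate $\hat\theta_{G_t}$ from the past, with an error of order at least $t^{-1/2}$. If $\theta_t$ were drawn from $G_t$, this error would enter the risk only through its square. For an individual $\theta_t$ it enters linearly, and the errors add up to $\sqrt n$. One is led to ask whether $\sqrt n$ is the true price of estimating an arbitrary sequence causally.

We show that it is not, and we determine the true price. For bounded means in $\mathbb R^d$, the minimax regret in both models is
\[
\Theta\left(\frac{(\log n)^{d+2}}{(\log\log n)^{d+1}}\right).
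\]
The lower bound already holds for i.i.d.\ means. We also show that the obstacle above is real for the standard method: the plug-in NPMLE has regret $\Omega(\sqrt n)$.

Our starting point is the argument of \cite{JPW22}, which has two parts. The prior is fitted by minimizing a distance to the empirical distribution, and only an \emph{effective support} of size $K\asymp\frac{\log n}{\log\log n}$ contributes to the error. A deterministic inequality then converts density error into regret, at the cost of one more factor $K$. That inequality bounds the map $f\mapsto (y+1)f(y+1)$ on the effective support. We apply the same truncation to the adjoint map, and obtain a bound on the \emph{variance} of an unbiased estimate of the regret. The bound holds under every individual $\theta_t$. It allows us to use the regret itself as the distance, and to replace the minimizer by an exponentially weighted average at temperature $K$.

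\subsection{Related works}

For finite parameter sets, sequential compound procedures with regret $O(\sqrt n)$ were developed in \cite{VR66}. The extended problem, in which the benchmark sees a sliding window of observations, was studied in \cite{GH69} and, under the name of universal filtering, in \cite{WOW07}. The closest fast rate known to us is that of Moon and Weissman \cite{MW09}. They use unbiased loss estimates to obtain regret $O(\log n)$ for individual sequences against \emph{linear} filters of fixed order. Our benchmark is the class of all measurable rules.

Recent work treats batch data or random means. It includes hierarchical Bayes procedures \cite{IK26,CTHP26} and recursive quasi-Bayes procedures \cite{FF26}. Minimizing an unbiased risk estimate \cite{Ste81}, which in the normal model amounts to score matching \cite{Hyv05}, has been used for empirical Bayes in \cite{JPTW23,GIKL25}. These works do not bound the regret of a causal procedure on an individual sequence.

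Several of our tools are borrowed. The analysis of exponential weights follows \cite{JRT08,Aud09}, and weighting by unbiased risk estimates appears in \cite{LB06}. The discretization of priors by moment matching is from \cite{GV01}. In the normal model we replace truncation by polynomial approximation and a weighted Bernstein inequality, a technique that Chen and Wu \cite{CW26} introduced to compare regret with Hellinger distance. Our lower bound perturbs a base prior, as in \cite{PW21}. Since one family of priors must be hard at all times simultaneously, we use the van Trees inequality \cite{GL95}, as \cite{GGHS19} does for online linear regression.

\subsection{Organization}

Section~\ref{sec:results} defines the estimator and states the results. The upper bound is proved in Section~\ref{sec:upper}, the lower bound in Section~\ref{sec:lower}, and the failure of the NPMLE in Section~\ref{sec:npmle}. Section~\ref{sec:window} extends the upper bound to sliding windows. Two technical proofs are in the appendices.

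\subsection{Notations}

We write $\|\cdot\|$ for the Euclidean norm, $e_i$ for the coordinate vectors, $\delta_\theta$ for a point mass, and $\phi$ for the standard normal density. The density of one observation with mean $\theta$ is $f_\theta$, and $\EE_\theta$ is the corresponding expectation. For a signed measure $\nu$, let $f_\nu=\int f_\theta\,\nu(d\theta)$. In the Poisson model, integrals over $y$ are sums. The risk of a rule $g$ is $R(\theta,g)=\EE_\theta\|g(Y)-\theta\|^2$. We set $R(G,g)=\int R(\theta,g)\,G(d\theta)$ and $\mmse(G)=R(G,\hat\theta_G)=\inf_gR(G,g)$. The empirical distribution of $Y^t$ is $p_t^{\mathsf{emp}}$.

\section{Problem formulation and results}\label{sec:results}

We treat the two models together, in any fixed dimension $d$. Let $\omega$ be the largest noise variance of a coordinate and $\gamma=h^2/\omega$ the signal-to-noise ratio.
\begin{center}
\begin{tabular}{lllll}
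\hline
Model & Observation & $\Theta$ & $\omega$ & $\gamma$\\
\hline
Poisson & independent $\mathrm{Poi}(\theta_i)$, $i\le d$ & $[0,h]^d$ & $h$ & $h$\\
Normal & $N(\theta,I_d)$ & $[-h,h]^d$ & $1$ & $h^2$\\
\hline
\end{tabular}
\end{center}
The bound $h$ is known and may grow with $n$. We assume that
\begin{equation}\label{eq:range}
A^{-1}\le\gamma\le A\log n
\end{equation}
for a constant $A$. Constants $c,C$ depend only on $(d,A)$ and may change from line to line, and $n\ge n_0(d,A)$ throughout. Define
\[
K=\frac{\log n}{\log(e+\gamma^{-1}\log n)},\qquad
B=\begin{cases}hK&\text{(Poisson)},\\ K+h^2\log^2K&\text{(normal)}.\end{cases}
\]
For fixed $h$, both $K$ and $B$ are of order $\frac{\log n}{\log\log n}$. The minimax regret is
\[
\Reg_n=\inf_{\tilde\theta}\sup_{\theta^n\in\Theta^n}\left\{\sum_{t=1}^n\EE\|\tilde\theta_t(Y^t)-\theta_t\|^2-n\,\mmse(G_n)\right\},\qquad G_n=\frac1n\sum_{t=1}^n\delta_{\theta_t}.
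\]
Let $\Reg^{\mathrm{iid}}_n$ be the same quantity when the means are i.i.d.\ from a prior $G$ on $\Theta$, the benchmark is $n\,\mmse(G)$, and the supremum is over $G$.

\subsection{Soft minimum-distance estimators}

For a rule $g=(g_1,\dots,g_d)$, define
\[
\cL g(y)=\sum_{i=1}^dy_i\,g_i(y-e_i)\quad\text{(Poisson)},\qquad
\cL g(y)=\sum_{i=1}^d\{y_ig_i(y)-\partial_ig_i(y)\}\quad\text{(normal)}.
\]
Summation or integration by parts gives $\EE_\theta[\cL g(Y)]=\EE_\theta\langle\theta,g(Y)\rangle$. Hence
\begin{equation}\label{eq:unbiased}
\hat R(y,g)=\|g(y)\|^2-2\cL g(y)\qquad\text{satisfies}\qquad \EE_\theta\hat R(Y,g)=R(\theta,g)-\|\theta\|^2.
\end{equation}
We measure the fit of a prior $Q$ to a distribution $p$ by
\[
\dist(p\|Q)=\int\hat R(y,\hat\theta_Q)\,p(dy).
\]
When $p=f_G$, this equals the Bayes regret $\int\|\hat\theta_Q-\hat\theta_G\|^2f_G$ plus a term free of $Q$.

Let $k=\lceil C_1K\rceil$ and $\eta=c_1/B$, where $C_1$ is a large constant and $c_1$ a small one, both fixed in Section~\ref{sec:upper}. Let $\cN$ be the finite set of priors that have at most $\binom{k+1+d}{d}$ atoms, all lying in $n^{-2}\mathbb Z^d$ and in the interior of $\Theta$, and whose weights lie in $n^{-2}\mathbb Z$. The \emph{soft minimum-distance estimator} is
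\begin{equation}\label{eq:estimator}
\tilde\theta_t=\bar g_t(Y_t),\qquad \bar g_t=\sum_{Q\in\cN}w_t(Q)\hat\theta_Q,\qquad
w_t(Q)\propto e^{-\eta(t-1)\dist(p^{\mathsf{emp}}_{t-1}\|Q)},
\end{equation}
where the weights sum to one and $w_1$ is uniform. As an average of Bayes estimators, $\bar g_t$ takes values in $\Theta$, and it is monotone when $d=1$.

\subsection{Main results}

The upper bound allows the means to be deterministic, random, or chosen in response to past observations.

\begin{theorem}[Upper bound]\label{thm:upper}
Let $\theta_t\in\Theta$, and suppose that $Y_t\sim f_{\theta_t}$ conditionally on $(\theta^t,Y^{t-1})$. For every $N\le n$ and every rule $g$, the estimator \eqref{eq:estimator} satisfies
\[
\sum_{t=1}^N\EE\|\tilde\theta_t-\theta_t\|^2\le\sum_{t=1}^N\EE\|g(Y_t)-\theta_t\|^2+CBK^d\log n.
\]
\end{theorem}

\begin{theorem}[Lower bound]\label{thm:lower}
$\Reg_n\ge\Reg_n^{\mathrm{iid}}\ge c\,\omega K^{d+1}\log n$.
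\end{theorem}

Comparing $B$ with $\omega K$ gives the minimax rates.

\begin{corollary}\label{cor:rates}
The following hold for both $\Reg_n$ and $\Reg_n^{\mathrm{iid}}$.
\begin{enumerate}[label=(\alph*)]
\item For fixed $h$, in both models, the order is $(\log n)^{d+2}/(\log\log n)^{d+1}$.
\item In the Poisson model the order is $hK^{d+1}\log n$ throughout the range \eqref{eq:range}. In particular it is $(\log n)^{d+3}$ when $h\asymp\log n$.
\item In the normal model the order is $K^{d+1}\log n$ when $h^2\le\log n/(\log\log n)^3$. In the rest of the range \eqref{eq:range}, the upper bound exceeds this by a factor of at most $C(\log\log n)^2$.
\end{enumerate}
\end{corollary}

Next we turn to the plug-in method. Take the Poisson model with $d=1$ and fixed $h$, and let $\hat G_t$ be the NPMLE over priors on $[0,h]$ computed from $Y^t$. For i.i.d.\ means, summing the bound of \cite[Theorem 3]{JPW22} over $t$ shows that $\hat\theta_{\hat G_{t-1}}(Y_t)$ attains the rate in Corollary~\ref{cor:rates}(a). This fails for individual sequences.

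\begin{theorem}[Failure of the NPMLE]\label{thm:npmle}
Let $n=2m$, let $\theta_t=h$ for $t\le m$, and let $\theta_t=0$ for $t>m$. For all large $n$, both $\hat\theta_{\hat G_{t-1}}(Y_t)$ and $\hat\theta_{\hat G_t}(Y_t)$ have regret at least $c(h)\sqrt n$, where $c(h)>0$.
\end{theorem}

\begin{remark}
\begin{enumerate}[label=(\roman*)]
\item For fixed $h$ the horizon need not be known. Run \eqref{eq:estimator} afresh on each block $(n_{j-1},n_j]$, with horizon $n_j=2^{2^j}$. The bounds of Theorem~\ref{thm:upper} for successive blocks grow geometrically, and the last block in use at time $n$ has $n_j\le n^2$. So the rate in Corollary~\ref{cor:rates}(a) holds for all large $n$ simultaneously.
\item The set $\cN$ has quasi-polynomial size. In the Poisson model the proof uses only that the candidate rules take values in $\Theta$. One may therefore average over all rules with $g_i(y)\in n^{-2}\mathbb Z\cap[0,h]$ for $\|y\|_1\le k$ and $g(y)=0$ otherwise. By \eqref{eq:tail} below, this class also satisfies Lemma~\ref{lmm:net}. The weights then factorize over the pairs $(i,y)$, and the estimator runs in polynomial time. We do not know a polynomial-time procedure with the sharp rate in the normal model.
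\end{enumerate}
\end{remark}

\section{Proof of regret upper bound}\label{sec:upper}

Averaging rules lowers the risk by their variance, because the loss is quadratic. We show that this gain pays for the noise in $\hat R$ once the temperature $1/\eta$ is of order $B$. The regret is then at most about $B\log|\cN|$.

We first fix $k$. Put $x=\gamma^{-1}\log n\ge1/A$, so that $K/\gamma=x/\log(e+x)\ge c\sqrt{e+x}$. Let $C_0$ be the larger of $e^{2d}$ and the absolute constant $C_2$ of Appendix~\ref{app:variance}. If $C_1\ge\max\{40,C_0/c\}$, then $k\ge C_0\gamma\sqrt{e+x}$, and hence
\begin{equation}\label{eq:k}
k\ge C_0\gamma,\qquad (C_0\gamma/k)^k\le(e+x)^{-k/2}\le n^{-20}.
\end{equation}
Let $T=h\|Y\|_1/\omega$. In both models $\EE_\theta e^{\lambda T}\le2^d\exp(d\gamma e^\lambda)$ for $\lambda\ge0$ and $\theta\in\Theta$. Taking $e^\lambda=k/\gamma$ gives the effective support bound
\begin{equation}\label{eq:tail}
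\EE_\theta\big[e^T\ind{T>k}\big]\le e^{-(\lambda-1)k}\,\EE_\theta e^{\lambda T}\le2^d(e^{d+1}\gamma/k)^k\le n^{-10}.
\end{equation}

\subsection{General regret upper bound via a variance inequality}

The following inequality takes the place of \cite[Lemma 4]{JPW22}. The point is that $\theta$ need not be related to either prior.

\begin{lemma}\label{lmm:variance}
Let $Q,Q'\in\cN$ and $D=\hat\theta_Q-\hat\theta_{Q'}$. For every $\theta\in\Theta$,
\[
\EE_\theta[(\cL D)^2]\le CB\,\EE_\theta\|D\|^2+n^{-2}.
\]
\end{lemma}

\begin{proof}
In the Poisson model, $|D_i|\le h$ and $Y_i\le T$. Therefore
\[
\EE_\theta[Y_i^2D_i(Y-e_i)^2]=\theta_i\,\EE_\theta[(Y_i+1)D_i(Y)^2]\le h(k+1)\EE_\theta D_i^2+h^3\,\EE_\theta\big[e^T\ind{T>k}\big].
\]
Sum over $i$, and apply the Cauchy--Schwarz inequality and \eqref{eq:tail}. The normal model is treated in Appendix~\ref{app:variance}.
\end{proof}

\begin{lemma}\label{lmm:onestep}
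Let $w$ be a probability distribution on $\cN$. Put $\bar g=\sum_Qw(Q)\hat\theta_Q$ and $Z_Q=\hat R(Y,\bar g)-\hat R(Y,\hat\theta_Q)$. If $c_1$ is small enough, then for every $\theta\in\Theta$,
\[
\sum_Qw(Q)\,\EE_\theta e^{\eta Z_Q}\le1+9n^{-2}.
\]
\end{lemma}

\begin{proof}
Let $V=\sum_Qw(Q)\EE_\theta\|\hat\theta_Q-\bar g\|^2$. By \eqref{eq:unbiased},
\begin{equation}\label{eq:first}
\sum_Qw(Q)\EE_\theta Z_Q=R(\theta,\bar g)-\sum_Qw(Q)R(\theta,\hat\theta_Q)=-V.
\end{equation}
For the second moment, we use $(\|\bar g\|^2-\|\hat\theta_Q\|^2)^2\le4dh^2\|\bar g-\hat\theta_Q\|^2$ and Jensen's inequality to get
\[
Z_Q^2\le8dh^2\|\bar g-\hat\theta_Q\|^2+8\sum_{Q'}w(Q')\{\cL(\hat\theta_{Q'}-\hat\theta_Q)\}^2.
\]
We have $\sum_{Q,Q'}w(Q)w(Q')\EE_\theta\|\hat\theta_Q-\hat\theta_{Q'}\|^2=2V$ and $h^2=\omega\gamma\le CB$. So Lemma~\ref{lmm:variance} gives
\begin{equation}\label{eq:second}
\sum_Qw(Q)\EE_\theta Z_Q^2\le CBV+8n^{-2}.
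\end{equation}

Next we bound the range. In the normal model, $\partial_i\hat\theta_{Q,i}$ is a posterior variance and lies in $[0,h^2]$. Hence $|Z_Q|\le6d\omega(\gamma+T)$ in both models. Since $B\ge\omega K$, a small $c_1$ ensures $\eta|Z_Q|\le(\gamma+T)/(2k)$. This is at most $1$ when $T\le k$, and at most $T$ otherwise. Using $e^u\le1+u+u^2$ for $u\le1$, we obtain
\[
e^{\eta Z_Q}\le1+\eta Z_Q+\eta^2Z_Q^2+e^T\ind{T>k}.
\]
By \eqref{eq:tail}, \eqref{eq:first} and \eqref{eq:second}, the average of the right side is at most
\[
1-\eta V(1-C\eta B)+8\eta^2n^{-2}+n^{-10}.
\]
This is at most $1+9n^{-2}$ when $c_1\le1/C$ and $\eta\le1$.
\end{proof}

The last ingredient is proved in Appendix~\ref{app:net}.

\begin{lemma}\label{lmm:net}
We have $\log|\cN|\le CK^d\log n$. For every prior $G$ on $\Theta$ there is $Q\in\cN$ with $R(G,\hat\theta_Q)\le\mmse(G)+1/n$.
\end{lemma}

\subsection{Proof of Theorem~\ref{thm:upper}}

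Let $Z_{t,Q}=\hat R(Y_t,\bar g_t)-\hat R(Y_t,\hat\theta_Q)$ and
\[
W_t=\frac1{|\cN|}\sum_{Q\in\cN}\exp\Big(\eta\sum_{s\le t}Z_{s,Q}\Big),\qquad W_0=1.
\]
The term $\hat R(Y_s,\bar g_s)$ does not depend on $Q$, so $W_t/W_{t-1}=\sum_Qw_t(Q)e^{\eta Z_{t,Q}}$. Applying Lemma~\ref{lmm:onestep} conditionally on $(\theta^t,Y^{t-1})$ gives $\EE W_N\le(1+9n^{-2})^N\le e^9$. By Jensen's inequality and \eqref{eq:unbiased}, every $Q\in\cN$ satisfies
\begin{equation}\label{eq:vsQ}
\sum_{t=1}^N\EE\big[R(\theta_t,\bar g_t)-R(\theta_t,\hat\theta_Q)\big]=\sum_{t=1}^N\EE Z_{t,Q}\le\frac{\log|\cN|+9}{\eta}.
\end{equation}
Let $\bar G$ be the average of the laws of $\theta_1,\dots,\theta_N$, and choose $Q$ for $\bar G$ by Lemma~\ref{lmm:net}. For every rule $g$,
\[
\sum_{t=1}^N\EE R(\theta_t,\hat\theta_Q)=NR(\bar G,\hat\theta_Q)\le NR(\bar G,g)+1=\sum_{t=1}^N\EE\|g(Y_t)-\theta_t\|^2+1.
\]
Since $\EE R(\theta_t,\bar g_t)=\EE\|\tilde\theta_t-\theta_t\|^2$, adding this to \eqref{eq:vsQ} proves the theorem.\qed

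\section{Proof of regret lower bound}\label{sec:lower}

We construct one family of priors, of dimension about $K^d$, that is hard at every time $t\in[\sqrt n,n]$. Each direction costs $1/t$ in density estimation. The Bayes estimator involves a derivative of the density, and an uncertainty principle shows that this multiplies the average cost by $\omega K$. Summing over $t$ gives the last factor $\log n$.

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
If the means are i.i.d.\ from $G$, then $\EE\,\mmse(G_n)\le\EE R(G_n,\hat\theta_G)=\mmse(G)$. This gives the first inequality. We prove the second in four steps.

\medskip\noindent\emph{Step 1: the family of priors.}
Let $m=\lfloor\kappa K\rfloor$ for a small constant $\kappa\le1$. Let $G_0$ be uniform on
\[
\Gamma=\Big\{\frac h2+\frac{jh}{2m}:0\le j\le m\Big\}^d\subset\Theta,
\]
and write $f_0=f_{G_0}$ and $M=|\Gamma|-1$. We claim that every signed measure $\nu$ on $\Gamma$ satisfies
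\begin{equation}\label{eq:condition}
\max_{a\in\Gamma}|\nu(\{a\})|\le\Lambda\,\|f_\nu/f_0\|_{L^2(f_0)},\qquad\Lambda=\big\{8e\big(1+\sqrt{m/\gamma}\big)\big\}^{md}.
\end{equation}

In one coordinate, $\theta^j$ has an unbiased estimator: the Hermite polynomial of degree $j$ in the normal model, and the falling factorial in the Poisson model. Their second moments are $\sum_i\binom ji^2i!\,\theta^{2j-2i}$ and $\sum_i\binom ji^2i!\,\theta^{2j-i}$, respectively. Since $i!\le j^i$, the resulting estimator of $(\theta/h)^j$ has $L^2$ norm at most $(1+\sqrt{j/\gamma})^j$.

Each Lagrange polynomial for the nodes $\frac12+\frac j{2m}$ has coefficients of total absolute value at most $2^m(2m)^m/(j!(m-j)!)\le(8e)^m$. Substitute the unbiased estimators for the powers, and multiply over coordinates. This gives $U_a$ with $\EE_\theta U_a=\ind{\theta=a}$ and $\EE_\theta U_a^2\le\Lambda^2$ for all $\theta\in\Gamma$. Now $\nu(\{a\})=\int U_af_\nu$, and the Cauchy--Schwarz inequality gives \eqref{eq:condition}.

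Since $m\le\log n$, we have $\log\Lambda\le C\kappa K\log(e+\gamma^{-1}\log n)=C\kappa\log n$, with $C$ depending only on $d$. Fix $\kappa$ so that $\Lambda\le n^{1/8}$. We may also assume that
\begin{equation}\label{eq:mlarge}
m\ge\max\{4,32d\gamma\}.
\end{equation}
Indeed, this holds when $\gamma\le\epsilon\log n$ for a small constant $\epsilon$. If $\gamma$ is larger, we decrease $h$ until $\gamma=\epsilon\log n$, which changes $\omega$ and $K$ only by bounded factors.

By \eqref{eq:condition}, there are signed measures $\nu_1,\dots,\nu_M$ on $\Gamma$, of total mass zero, such that the functions $\varphi_j=f_{\nu_j}/f_0$ are orthonormal in $L^2(f_0)$. They satisfy $|\nu_j(\{a\})|\le n^{1/8}$. Define
\[
G_\xi=G_0+\sum_{j=1}^M\xi_j\nu_j,\qquad f_\xi=f_{G_\xi},\qquad\xi\in[-n^{-1/4},n^{-1/4}]^M.
\]
As $M$ is polylogarithmic in $n$, each $G_\xi$ is a prior with $\frac12G_0\le G_\xi\le\frac32G_0$. Hence $\frac12f_0\le f_\xi\le\frac32f_0$, and the Fisher information matrix $(\int\varphi_j\varphi_lf_0^2/f_\xi)_{j,l}$ of one observation is at most $2I$.

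\medskip\noindent\emph{Step 2: the van Trees inequality.}
Draw the $\xi_j$ independently with density $n^{1/4}\cos^2(\pi n^{1/4}x/2)$ on $|x|\le n^{-1/4}$. This density has Fisher information $\pi^2\sqrt n$. Let $\psi(\xi)$ be smooth, and let $\hat\psi$ be a bounded function of $Y^{t-1}$. Let $\mathsf s$ be the gradient in $\xi$ of the logarithm of the joint density of $(\xi,Y^{t-1})$. Integration by parts gives $\EE[(\hat\psi-\psi)\mathsf s]=\EE\nabla\psi$, and we have $\EE[\mathsf s\mathsf s^\top]\preceq(2t+\pi^2\sqrt n)I$. By the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:vantrees}
\EE(\hat\psi-\psi(\xi))^2\ge\frac{\|\EE\nabla\psi(\xi)\|^2}{12t}\qquad\text{for }t\ge\sqrt n.
\end{equation}

\medskip\noindent\emph{Step 3: reduction to a Dirichlet form.}
Let the means be i.i.d.\ from $G_\xi$. By orthogonality, the regret at time $t$, averaged over $\xi$, is
\[
r_t=\EE\int\|\tilde\theta_t(Y^{t-1},y)-\hat\theta_{G_\xi}(y)\|^2f_\xi(y)\,dy\ge0.
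\]
Since $\hat\theta_{G_\xi}$ takes values in $[h/2,h]^d$, we may assume that $\tilde\theta_t$ does too. Let $\nabla_i$ be the partial derivative in $y_i$ in the normal model, and the forward difference in $y_i$ in the Poisson model. For fixed $i$ and $y$, take $\psi(\xi)=\hat\theta_{G_\xi,i}(y)$ in the normal model and $\psi(\xi)=\log\hat\theta_{G_\xi,i}(y)$ in the Poisson model. By the coordinatewise form of \eqref{eq:bayes}, in both cases $\psi$ equals $\nabla_i\log f_\xi(y)$ plus a term free of $\xi$. Therefore
\[
\EE\,\partial_{\xi_j}\psi=\nabla_iu_j(y),\qquad\text{where }u_j(y)=\varphi_j(y)\,\EE\Big[\frac{f_0(y)}{f_\xi(y)}\Big].
\]
We now use $f_\xi\ge f_0/2$, the bound $|a-b|\ge\frac h2|\log a-\log b|$ on $[h/2,h]$ in the Poisson case, and \eqref{eq:vantrees}. For $t\ge\sqrt n$ these give
\begin{equation}\label{eq:rt}
r_t\ge\frac{\omega^2}{96t}\sum_{j=1}^M\cE(u_j),\qquad\cE(u)=\sum_{i=1}^d\int(\nabla_iu)^2f_0.
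\end{equation}
Since $\EE[f_0/f_\xi]\ge2/3$, the Gram matrix of the $u_j$ in $L^2(f_0)$ is at least $\frac49I$. An orthogonal recombination of the $u_j$ diagonalizes this matrix and preserves $\sum_j\cE(u_j)$. After normalizing, we obtain orthonormal $v_1,\dots,v_M$ in the span of the $u_j$ with
\[
\sum_j\cE(u_j)\ge\frac49\sum_j\cE(v_j).
\]
The $v_j$ are bounded, and in the normal model they are smooth with bounded gradients.

\medskip\noindent\emph{Step 4: an uncertainty principle.}
We claim that there is an orthonormal basis of $L^2(f_0)$, indexed by $\alpha\in\mathbb Z_+^d$, in which the coefficients $c_\alpha$ of any such $v$ satisfy
\begin{equation}\label{eq:uncertainty}
\omega\,\cE(v)\ge\sum_\alpha\Big(\frac{\|\alpha\|_1}2-d\gamma\Big)c_\alpha^2.
\end{equation}

In the Poisson model, take $c_\alpha=v(\alpha)\sqrt{f_0(\alpha)}$. We have $(\nabla_iv(y))^2\ge\frac12v(y+e_i)^2-v(y)^2$. Also $f_0(y-e_i)\ge y_if_0(y)/h$, because the Bayes estimator is at most $h$. Summing over $y$ and $i$ gives \eqref{eq:uncertainty}.

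In the normal model, put $q=v\sqrt{f_0/\phi}$, and let $c_\alpha$ be the coefficients of $q$ in the orthonormal Hermite basis of $L^2(\phi)$. Then $\int\|\nabla q\|^2\phi=\sum_\alpha\|\alpha\|_1c_\alpha^2$. By \eqref{eq:bayes},
\[
\sqrt{f_0}\,\nabla v=\sqrt\phi\,\big(\nabla q-\tfrac12q\,\hat\theta_{G_0}\big).
\]
So $\cE(v)\ge\frac12\int\|\nabla q\|^2\phi-\frac14dh^2\int q^2\phi$, which implies \eqref{eq:uncertainty}.

Let $c_{j,\alpha}$ be the coefficients of $v_j$. Then $\sum_{j,\alpha}c_{j,\alpha}^2=M$, and $\sum_jc_{j,\alpha}^2\le1$ for each $\alpha$ by Bessel's inequality. At most $(m/4+1)^d\le M/2$ indices have $\|\alpha\|_1\le m/4$. Hence $\sum_{j,\alpha}\|\alpha\|_1c_{j,\alpha}^2\ge Mm/8$, and by \eqref{eq:mlarge},
\[
\omega\sum_j\cE(v_j)\ge M\Big(\frac m{16}-d\gamma\Big)\ge\frac{Mm}{32}.
\]
With \eqref{eq:rt}, this gives $r_t\ge c\,\omega K^{d+1}/t$ for $\sqrt n\le t\le n$. Summing over $t$ completes the proof.
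\end{proof}

\section{Proof of the failure of the NPMLE}\label{sec:npmle}

The NPMLE can only err on one side of the constraint $\theta\le h$. This biases its estimate at $y=0$ upward by $n^{-1/2}$, and the second half of the sequence charges for the bias at every step.

\begin{proof}[Proof of Theorem~\ref{thm:npmle}]
In this proof constants depend on $h$. Let $a=me^{-h}$ and $b_j=ha/(a+j)$. The best rule takes the value $h$ at every $y\ge1$, so
\begin{equation}\label{eq:benchmark}
n\,\mmse(G_n)=\min_x\{mx^2+a(x-h)^2\}=\frac{h^2am}{a+m}=\int_0^m\frac{h^2a^2}{(a+x)^2}\,dx\le h^2+\sum_{j=1}^{m-1}b_j^2.
\end{equation}
In the second half, $Y_t=\theta_t=0$. Fix $1\le j\le m-1$. Let $p$ be the empirical distribution of $Y^{m+j}$ and $\bar Y$ its mean. Write $\hat G=\hat G_{m+j}$, $\hat f=f_{\hat G}$ and $\hat b_j=\hat f(1)/\hat f(0)$. Both procedures have total loss at least $\sum_{j=1}^{m-1}\hat b_j^2$, so it suffices to bound $\EE\hat b_j$ from below.

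Let $G=(m\delta_h+j\delta_0)/(m+j)$, so that $\EE p=f_G$. We bound $\KL(p\|f_G)$ by the truncation argument of \cite{JPW22}. It is the sum over $y$ of $p\log(p/f_G)-p+f_G$. Each term is at most $(p-f_G)^2/f_G$, whose mean is at most $1/m$. The mean of each term is also at most $f_G\log(1/f_G)\le\sqrt{f_G}$. Using the first bound for $y\le\log n$ and the second for larger $y$, we get $\EE\,\KL(p\|f_G)\le C\log n/n$.

The first-order condition for the NPMLE states that $F(\theta)=\sum_yp(y)f_\theta(y)/\hat f(y)$ is at most $1$ on $[0,h]$, with equality on the support of $\hat G$. We draw two consequences. First, by Jensen's inequality,
\[
\int F\,dG\ge e^{\KL(p\|\hat f)-\KL(p\|f_G)}\ge1-\KL(p\|f_G).
\]
Hence $\frac j{m+j}(1-F(0))\le\KL(p\|f_G)$. Since $F(0)=p(0)/\hat f(0)$, we obtain
\begin{equation}\label{eq:f0}
\hat f(0)\le p(0)+\varepsilon,\qquad\varepsilon=\frac nj\KL(p\|f_G),\qquad\EE\varepsilon\le\frac{C\log n}j.
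\end{equation}
Second, $\theta F'(\theta)\ge0$ on the support of $\hat G$, and
\[
\theta F'(\theta)=\sum_yy\,p(y)\frac{f_\theta(y)}{\hat f(y)}-\theta F(\theta).
\]
Integrating against $\hat G$ gives $\int\theta\,d\hat G\le\bar Y$.

The functions $q(\theta)=\theta/(e^\theta-1)$ and $\mu(\theta)=\theta/(1-e^{-\theta})$ are smooth on $[0,h]$, with $q'<0<\mu'$. Hence $q(\theta)-q(h)\ge c(\mu(h)-\mu(\theta))\ge0$. Multiply by $1-e^{-\theta}$, integrate against $\hat G$, and use the two consequences above. This gives
\[
\hat f(1)-q(h)(1-\hat f(0))\ge c\big\{\mu(h)(1-\hat f(0))-\bar Y\big\}_+\ge\frac{cS_+}n-C\varepsilon,
\]
where $S=\sum_{t\le m}(\mu(h)\ind{Y_t>0}-Y_t)$. The left side is nonnegative and $\hat f(0)\le1$, so
\[
\hat b_j\ge q(h)\Big(\frac1{\hat f(0)}-1\Big)+\frac{cS_+}n-C\varepsilon.
\]
The summands of $S$ are i.i.d., centered and nondegenerate. By the central limit theorem, $\EE S_+\ge c\sqrt n$ for large $n$. Jensen's inequality and \eqref{eq:f0} give $\EE[1/\hat f(0)]\ge1/f_G(0)-e^{2h}\EE\varepsilon$. A direct calculation gives $q(h)(1/f_G(0)-1)=b_j$. Therefore
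\[
\EE\hat b_j\ge b_j+\frac c{\sqrt n}-\frac{C\log n}j.
\]
Finally, $\hat b_j^2\ge b_j^2+2b_j(\hat b_j-b_j)$ and $h/(1+e^h)\le b_j\le h$. Summing over $j$ and using \eqref{eq:benchmark}, the regret is at least $c\sqrt n-C\log^2n$.
\end{proof}

\section{An extension of the results to sliding windows}\label{sec:window}

In the extended compound problem \cite{GH69,WOW07}, the benchmark may use the last $\ell$ observations. It can therefore exploit local patterns in the sequence.

\begin{theorem}\label{thm:window}
Fix $h$, $d$ and $\ell$. In both models there is a sequential procedure such that, for every $\theta^n\in\Theta^n$,
\[
\sum_{t=\ell}^n\EE\|\tilde\theta_t-\theta_t\|^2-\inf_g\sum_{t=\ell}^n\EE\|g(Y_{t-\ell+1},\dots,Y_t)-\theta_t\|^2\le C(h,d,\ell)\frac{(\log n)^{\ell d+2}}{(\log\log n)^{\ell d+1}}.
\]
\end{theorem}

\begin{proof}
Theorem~\ref{thm:upper} remains true when only a fixed subset of the coordinates is estimated. To see this, restrict the coordinate sums in the loss and in $\cL$ to that subset. The proofs of Lemmas~\ref{lmm:variance}--\ref{lmm:net} are unchanged.

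Now split the times $t\ge\ell$ into residue classes modulo $\ell$. Within a class the windows are disjoint. They are thus independent observations from the same model in dimension $\ell d$, and we estimate the last $d$ coordinates of each mean. Run \eqref{eq:estimator} separately on each class, and add the $\ell$ bounds for a common $g$.
\end{proof}

We have not proved a matching lower bound for $\ell\ge2$.

\appendix

\section{Proof of Lemma~\ref{lmm:variance} in the normal model}\label{app:variance}

We need a weighted Bernstein inequality of the kind used in \cite{CW26}. We include a proof that tracks the dependence on the weight.

\begin{lemma}\label{lmm:bernstein}
Let $w>0$ be a smooth function on $\mathbb R$ with $-w'(x)/w(x)=x+b(x)$ and $|b|\le L$. Every polynomial $P$ of degree at most $k$ satisfies
\[
\|P'\|_{L^2(w)}\le\big(\sqrt k+L+L\lceil\log_2(k+1)\rceil\big)\|P\|_{L^2(w)}.
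\]
\end{lemma}

\begin{proof}
Let $P_j$ be the orthonormal polynomials for $w$, with positive leading coefficients. Put $\alpha_j=\langle xP_{j-1},P_j\rangle>0$. For $i\ge j$ we have $\langle P_j',P_i\rangle=0$. For $i<j$, integration by parts gives
\[
\langle P_j',P_i\rangle=\langle P_j,(x+b)P_i\rangle=\alpha_j\ind{i=j-1}+\langle P_j,bP_i\rangle.
\]
Comparing leading coefficients shows that $\langle P_j',P_{j-1}\rangle=j/\alpha_j$. Hence $j/\alpha_j\ge\alpha_j-L$, and so $\alpha_j\le\sqrt j+L$.

The matrix of differentiation is therefore a weighted shift of norm at most $\sqrt k+L$, plus the strictly triangular part of the matrix $(\langle P_j,bP_i\rangle)_{0\le i,j\le k}$. The latter matrix has norm at most $L$. To bound its triangular part we use the classical dyadic argument: group the pairs $i<j$ by the most significant binary digit in which they differ. Each of the $\lceil\log_2(k+1)\rceil$ groups is a direct sum of submatrices with disjoint rows and columns, and so has norm at most $L$.
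\end{proof}

For standard normal $Z$ and smooth bounded $u$ with bounded derivative, integration by parts gives $\EE(Zu(Z)-u'(Z))^2=\EE u(Z)^2+\EE u'(Z)^2$. Write
\[
\cL D=\langle\theta,D\rangle+\sum_i\{(Y_i-\theta_i)D_i-\partial_iD_i\},
\]
and apply this identity in each coordinate. We get
\begin{equation}\label{eq:isometry}
\EE_\theta(\cL D)^2\le2d(h^2+1)\EE_\theta\|D\|^2+2d\sum_i\EE_\theta(\partial_iD_i)^2.
\end{equation}

Fix $i$, condition on the other coordinates, and write $x=y_i$. As a function of $x$, the $i$th coordinate of $\hat\theta_Q$ is $r_1'/r_1$, where $r_1(x)=\int e^{ax}\mu_1(da)$ for a probability measure $\mu_1$ on $[-h,h]$. Define $r_2$ and $\mu_2$ in the same way for $Q'$. Then $D_i=H/\rho$, where
\[
\rho=r_1r_2,\qquad H(x)=\iint(a_1-a_2)e^{(a_1+a_2)x}\mu_1(da_1)\mu_2(da_2).
\]
These functions satisfy
\[
\rho(x)\ge e^{-2h|x|},\qquad|\rho'/\rho|\le2h,\qquad|H^{(j)}(x)|\le(2h)^{j+1}e^{2h|x|}.
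\]
The weight $w(x)=\phi(x-\theta_i)/\rho(x)^2$ thus satisfies the hypothesis of Lemma~\ref{lmm:bernstein} with $L=5h$.

Let $P$ be the Taylor polynomial of $H$ at $0$ of degree $k$, and let $X\sim N(\theta_i,1)$. By Taylor's theorem, both $\|H-P\|^2_{L^2(w)}$ and $\|H'-P'\|^2_{L^2(w)}$ are at most
\[
\max_{j\in\{k,k+1\}}\frac{(2h)^{2k+4}}{(j!)^2}\,\EE\big[X^{2j}e^{8h|X|}\big].
\]
Since $h^2\le k$, the Cauchy--Schwarz inequality bounds the expectation by $2(h+2\sqrt j)^{2j}e^{72h^2}\le2(9j)^je^{72k}$. Using $j!\ge(j/e)^j$, the display is at most $Ch^4(C_2h^2/k)^k$ for an absolute constant $C_2$. By \eqref{eq:k}, this is at most $n^{-10}$.

Lemma~\ref{lmm:bernstein} applied to $P$ now gives $\|H'\|^2_{L^2(w)}\le CB\|H\|^2_{L^2(w)}+n^{-9}$. We have $\partial_iD_i=H'/\rho-D_i\rho'/\rho$ and $\|H\|_{L^2(w)}^2=\EE D_i(X)^2$. Averaging over the other coordinates yields
\[
\EE_\theta(\partial_iD_i)^2\le CB\,\EE_\theta D_i^2+2n^{-9}.
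\]
Substituting this into \eqref{eq:isometry} proves Lemma~\ref{lmm:variance}.\qed

\section{Proof of Lemma~\ref{lmm:net}}\label{app:net}

Let $J=\binom{k+1+d}{d}\le CK^d$. Each atom and each weight has at most $n^C$ possible values, so $\log|\cN|\le CJ\log n$.

For measurable $u$ with $|u|\le1$, the function $F(\theta)=\int uf_\theta$ extends to an entire function on $\mathbb C^d$. Let $\theta\in\Theta$, $\rho\ge2$ and $|z|\le\rho$. Then $\int|f_{z\theta}|$ is at most $e^{dh^2\rho^2/2}$ in the normal model, and at most $e^{2dh\rho}$ in the Poisson model. In both cases $|F(z\theta)|\le e^{d\gamma\rho^2}$. Take $\rho=\sqrt{k/\gamma}$ and apply Cauchy's estimate to $z\mapsto F(z\theta)$. On $\Theta$, the function $F$ then differs from its Taylor polynomial of total degree $k$ by at most
\[
\sum_{j>k}\rho^{-j}e^{dk}\le(e^{2d}\gamma/k)^{k/2}\le n^{-10}.
\]
For a rule $g$ with values in $\Theta$, we have
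\[
R(\theta,g)=\int\|g\|^2f_\theta-2\sum_i\theta_i\int g_if_\theta+\|\theta\|^2.
\]
So $R(\cdot,g)$ is within $Ch^2n^{-10}$ of a polynomial of total degree at most $k+1$. It is also bounded by $4dh^2$. Since $\int|f_\theta-f_{\theta'}|\le2\|\theta-\theta'\|_1$, it is Lipschitz with constant $C(1+h^2)$.

By Carath\'eodory's theorem, some prior on $\Theta$ with at most $J$ atoms has the same moments as $G$ up to total degree $k+1$. Rounding its atoms and weights gives $Q\in\cN$ such that, for all rules $g$ with values in $\Theta$,
\[
|R(G,g)-R(Q,g)|\le Ch^2n^{-10}+C(1+h^2)Jn^{-2}\le\frac1{2n}.
\]
Taking a version of $\hat\theta_G$ with values in $\Theta$, we conclude that
\[
R(G,\hat\theta_Q)\le R(Q,\hat\theta_Q)+\frac1{2n}\le R(Q,\hat\theta_G)+\frac1{2n}\le\mmse(G)+\frac1n.
\]
This proves the lemma.\qed

\end{document}
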